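\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{Pro}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gt}{\widetilde{\Gamma}}

\title{\textbf{Plumbed 3-manifolds bounding rational homology $S^1\times D^3$'s: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aceto determined which members of a large family of plumbed 3-manifolds bound rational homology $S^1\times D^3$'s. His proof combines Lisca's classification of embeddings of linear lattices with a long case analysis. We prove the full theorem by a single induction, which replaces both. The induction runs over linear subsets of $\Z^N$ in which every component has a vertex singled out by an integral vector. Apart from Donaldson's diagonalization theorem and elementary plumbing calculus, the proof is self-contained.
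\end{abstract}

\tableofcontents

\section{Introduction}

Questions about slice knots and links often lead, through branched covers, to questions about the 4-manifolds that a given 3-manifold can bound. The double branched cover of a slice knot bounds a rational homology ball. In \cite{Lisca1,Lisca2} Lisca found all lens spaces, and all their connected sums, that bound such balls. Donaldson's theorem turns this into a problem about embeddings of linear lattices in $\Z^N$, and most of those two papers is spent on the embeddings.

For a slice link with two components, the double branched cover bounds a rational homology $S^1\times D^3$. In \cite{Aceto} Aceto asked which 3-manifolds have this property. He answered the question for plumbing trees that become linear when one vertex $v$ is removed and whose weights satisfy a certain inequality: such a tree has the property exactly when it is assembled from four types of \emph{building blocks}. This is Theorem~5.1 of \cite{Aceto}, and Theorem~\ref{main} below. Its proof takes Lisca's classification as input, and then determines the possible images of $v$ for each family of embeddings in turn.

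One consequence is a classification of the Seifert fibered spaces over $S^2$ that bound a rational homology $S^1\times D^3$ (Corollary~\ref{seifert}). A related argument, also based on Lisca's work, appears in Donald's study of embeddings in $S^4$ \cite{Donald}. Issa and McCoy \cite{IM} later gave a short proof of the Seifert case that avoids Lisca's classification. Their argument is about star-shaped graphs. For the general theorem we know of no proof other than the original one.

Here we give a short proof of the general theorem. The idea is to use $v$ before classifying anything. The image of $v$ is an integral vector that pairs nontrivially with exactly one vertex of each component of the linear graph. We remember only that \emph{each component has some such vector}, which we call a witness. This weaker condition survives Lisca's contractions, because the vector deleted in a contraction is a witness for the piece that it cuts off. Aceto's inequality then says that a certain integer, the defect, is nonpositive. We show that a subset with nonpositive defect can always be made smaller without raising the defect, and the theorem follows by induction.

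The two topological steps, in Sections~\ref{obs} and~\ref{cob}, are Aceto's, and we reprove them in the form we need. The quantity $I$, the count of the vectors hit by each coordinate, and the contractions and expansions are due to Lisca. The new ingredients are the witness condition and the induction built on it. None of the classification results of \cite{Aceto,Lisca1,Lisca2} is used.

The paper is arranged as follows. Section~\ref{plumb} fixes notation. Sections~\ref{obs} and~\ref{cob} contain the obstruction and the construction. In Section~\ref{results} we state the main theorem and reduce it to a statement about lattices, which is proved in Sections~\ref{language}--\ref{conclusion}.

\section{Plumbed manifolds}\label{plumb}

All manifolds are smooth, compact and oriented. A \emph{plumbing graph} is a finite tree $\Gamma$ with an integer weight $\omega(s)$ at each vertex $s$. It determines a plumbed 4-manifold $P\Gamma$. The vertices form a basis of $H_2(P\Gamma;\Z)$, in which the intersection form $Q_\Gamma$ has the weights on the diagonal, entry $1$ for adjacent vertices, and $0$ elsewhere. The same matrix presents $H_1(\partial P\Gamma;\Z)$, with the meridians of the vertices as generators.

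We use two moves that preserve $\partial P\Gamma$ \cite{Neumann}. A \emph{blow-up} attaches a new leaf of weight $-1$ to a vertex and lowers the weight of that vertex by one. A \emph{0-chain absorption} deletes a vertex of weight $0$ and valence two, and merges its neighbours, adding their weights.

A \emph{chain} is a connected linear graph. A vertex of a chain is \emph{internal} if it has two neighbours in the chain, and is an \emph{end} otherwise. A chain whose weights are all at most $-2$ is negative definite. Reading it from one end gives weights $-a_1,\dots,-a_k$ and a \emph{continued fraction}
\[
[a_1,\dots,a_k]=a_1-\frac{1}{[a_2,\dots,a_k]}>1,\qquad [a_k]=a_k .
\]
Two such chains, each read from a chosen end, are \emph{complementary} if the reciprocals of their continued fractions add up to $1$. The fractions are then $p/q$ and $p/(p-q)$. We need the following standard facts \cite{Riem}.
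\begin{itemize}
\item[(C1)] Complementary chains remain complementary if both are reversed. They also remain complementary if we put a new entry $2$ in front of one and add $1$ to the first entry of the other, or do the same at the last entries.
\item[(C2)] The chain complementary to $(n)$ is $(2,\dots,2)$, with $n-1$ entries.
\end{itemize}
For (C1), note that reversal replaces $q$ by its inverse modulo $p$, and that the operation at the front produces $(2p-q)/p$ and $(2p-q)/(p-q)$.

\section{The obstruction}\label{obs}

Let $\Gamma$ be a plumbing graph and $v$ a vertex. We call $(\Gamma,v)$ \emph{admissible} if $\Gt=\Gamma\setminus\{v\}$ is a disjoint union of chains with all weights at most $-2$. Throughout, $\Z^N$ carries the standard positive definite product.

Donaldson's theorem \cite{Don} states that a definite intersection form of a closed smooth oriented 4-manifold is diagonalizable over $\Z$. It has the following consequence; compare \cite[Proposition~3.3]{Aceto}.

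\begin{Pro}\label{obstruction}
Let $(\Gamma,v)$ be admissible and let $N$ be the number of vertices of $\Gt$. If $\partial P\Gamma$ bounds a rational homology $S^1\times D^3$, then there is a homomorphism $H_2(P\Gamma;\Z)\to\Z^N$ that takes $-Q_\Gamma$ to the standard product.
\end{Pro}

\begin{proof}
Let $Y=\partial P\Gamma=\partial W$, with $W$ a rational homology $S^1\times D^3$, and use rational coefficients. By duality $H_1(W,Y)=H_2(W,Y)=0$, so $H_1(Y)\to H_1(W)$ is an isomorphism. Hence $Q_\Gamma$ has nullity one. It is negative definite on the span of $\Gt$, so it is negative semidefinite of rank $N$.

Put $X=P\Gamma\cup_Y(-W)$. Since $H_2(W)=0$ and $H_1(Y)\to H_1(W)$ is injective, the Mayer--Vietoris sequence shows that $H_2(P\Gamma)\to H_2(X)$ is onto. The intersection form of $X$ is therefore negative definite of rank $N$. Apply Donaldson's theorem to $X$.
\end{proof}

\section{Constructing rational homology cobordisms}\label{cob}

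The \emph{join} of plumbing graphs with distinguished vertices is formed by identifying those vertices and adding their weights. The empty join is a single vertex of weight $0$. A vertex \emph{carries a complementary pair} if two complementary chains are attached to it by their first vertices.

\begin{de}[\cite{Aceto}]
A \emph{building block} is a plumbing graph with a distinguished vertex $b$ of weight $-1$, of one of the following types.
\begin{enumerate}
\item The vertex $b$ carries a complementary pair.
\item The vertex $b$ is adjacent to a vertex of weight $-2$, which carries a complementary pair.
\item For some $n\ge2$, the vertex $b$ is adjacent to an end of a chain of $n-1$ vertices of weight $-2$, and to a vertex of weight $-n-1$ which carries a complementary pair.
\item The vertex $b$ is adjacent to two vertices of weight $-3$, each of which carries a complementary pair.
\end{enumerate}
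In each case there are no further vertices or edges.
\end{de}

The next proof follows \cite[Proposition~4.6]{Aceto}; see also \cite{Lecuona}.

\begin{Pro}\label{construction}
If $\Gamma$ is a join of building blocks, then $\partial P\Gamma$ bounds a rational homology $S^1\times D^3$.
\end{Pro}

\begin{proof}
We first show that the property of bounding is preserved when a block $B$ of type~1 is joined to an arbitrary vertex $s$ of a graph $\Gamma_0$. The block $B$ is a chain with determinant zero, so $\partial PB=S^1\times S^2$. The meridian $\mu$ of $b$ has infinite order in $H_1(\partial PB;\Z)$. Indeed, the quotient by $\mu$ is finite, because $B\setminus\{b\}$ has nonzero determinant.

Suppose that $\partial P\Gamma_0$ bounds a rational homology $S^1\times D^3$, say $W$. Then $W\natural(S^1\times D^3)$ has boundary $\partial P\Gamma_0\#\partial PB$. Attach the 2-handle described by a new vertex of weight $0$ adjacent to $s$ and $b$. Its attaching circle has component $\pm\mu\neq0$ in $H_1(S^1\times D^3;\Q)$, so the result is again a rational homology $S^1\times D^3$. By 0-chain absorption, its boundary is described by the join of $\Gamma_0$ and $B$.

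Now start from a single vertex of weight $0$, which describes $S^1\times S^2$. To join a block of type~2 to this vertex, blow up and join a block of type~1 to the new leaf. For type~3, join the block of type~1 with chains $(n)$ and $(2,\dots,2)$, and then join a block of type~1 to the vertex of weight $-n$. For type~4, do the same with $n=2$ at both vertices of weight $-2$.
\end{proof}

\section{Main results}\label{results}

Let $(\Gamma,v)$ be admissible. Each chain of $\Gt$ has exactly one vertex adjacent to $v$. Let $f(\Gamma,v)$ count the chains in which this vertex is an end, and $i(\Gamma,v)$ those in which it is internal. In the second case the vertex is called a \emph{node}. Following Lisca, put $I(\Gt)=\sum_{s\in\Gt}(-\omega(s)-3)$.

\begin{te}[Aceto]\label{main}
Let $(\Gamma,v)$ be admissible, and assume that
\begin{equation}\label{hyp}
I(\Gt)\le -f(\Gamma,v)-2\,i(\Gamma,v)-\sum_{u\ \mathrm{node}}\max\{0,\omega(u)+3\}.
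\end{equation}
Then $\partial P\Gamma$ bounds a rational homology $S^1\times D^3$ if and only if equality holds in \eqref{hyp} and $\Gamma$ is a join of building blocks. In that case the blocks can be taken to be joined at $v$.
\end{te}

In \cite{Aceto} it is assumed that $\Gamma$ is in normal form and has linear complexity one, that $\Gt$ is linear, and that the nodes have weight at most $-2$. In such a graph the vertices of valence at most two have weight at most $-2$, so $(\Gamma,v)$ is admissible. Thus Theorem~\ref{main} contains the original statement.

One direction is Proposition~\ref{construction}. The other follows from Proposition~\ref{obstruction} and the next result, whose proof occupies Sections~\ref{language}--\ref{conclusion}.

\begin{te}\label{lattice}
Let $(\Gamma,v)$ be admissible and satisfy \eqref{hyp}. If there is a homomorphism as in Proposition~\ref{obstruction}, then equality holds in \eqref{hyp} and $\Gamma$ is a join of building blocks at $v$.
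\end{te}

\subsection{Seifert manifolds}

An oriented Seifert fibered space $Y$ over $S^2$ is described by a star-shaped graph with some central weight $-k$ and $h$ legs with continued fractions $p_j/q_j>1$. Its Euler number is $e(Y)=-k+\sum q_j/p_j$. The manifold $-Y$ is described by the central weight $-(h-k)$ and the fractions $p_j/(p_j-q_j)$ \cite{NR}. As in \cite{Aceto}, we obtain the following.

\begin{co}\label{seifert}
The manifold $Y$ bounds a rational homology $S^1\times D^3$ if and only if $e(Y)=0$ and the legs can be grouped into complementary pairs.
\end{co}

\begin{proof}
The condition says that the graph is a join of blocks of type~1 at its centre, and it holds for $Y$ if and only if it holds for $-Y$. It is sufficient by Proposition~\ref{construction}. The values of $I$ on two complementary chains add up to $-2$ \cite[Lemma~2.6]{Lisca1}, so one of the two orientations gives $I(\Gt)\le-h$. This is \eqref{hyp} with $v$ the centre. There are no nodes, so Theorem~\ref{main} yields only blocks of type~1.
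\end{proof}

\section{The language of rooted subsets}\label{language}

We call $|x|^2=x\cdot x$ the \emph{norm} of $x\in\Z^N$. A \emph{coordinate} is a standard basis vector, whose sign we change freely. A coordinate $e$ \emph{hits} $x$ if $e\cdot x\ne0$.

\begin{de}
A \emph{rooted subset} of $\Z^N$ is a set $S$ of $N$ vectors of norm at least $2$, called vertices, with the following properties.
\begin{enumerate}
\item Distinct vertices have product $0$ or $-1$. The graph whose edges are the pairs with product $-1$ is a disjoint union of chains.
\item Each chain $L$ has a chosen vertex $u$, its \emph{root}, for which there is a vector $z\in\Z^N$ with $z\cdot u=-1$ and $z\cdot s=0$ for all $s\in L\setminus\{u\}$. Such a $z$ is a \emph{witness} for $L$.
\end{enumerate}
\end{de}

Nothing is required of the products of $z$ with the other chains. We apply the terminology of Section~\ref{plumb} to $S$, giving a vertex $s$ the weight $-|s|^2$. An internal root is a \emph{node}, and a \emph{$k$-node} is a node of norm $k$. Write $c(S)$, $n(S)$ and $n_k(S)$ for the numbers of chains, nodes and $k$-nodes. The \emph{defect} of $S$ is
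\[
\delta(S)=I(S)+c(S)+n(S)+n_2(S),\qquad\text{where } I(S)=\sum_{s\in S}(|s|^2-3).
\]

The Gram matrix of $S$ is positive definite, so $S$ is a basis of $\Q^N$. Let $\{s^*\}$ be the dual basis. Different chains are orthogonal, so $s^*$ lies in the span of the chain of $s$. The coefficient of $s'$ in $s^*$ is $s^*\cdot s'^*$.

\begin{lem}\label{chain}
Let $L$ be a chain of $S$.
\begin{enumerate}
\item If $y=\sum_{s\in L}c_ss$ has a positive coefficient, then the first and the last vertex at which $c_s$ is largest both satisfy $y\cdot s>0$.
\item For distinct $s,s'\in L$ we have $0<s^*\cdot s'^*<|s^*|^2$.
\item We have $|s^*|^2=(|s|^2-\sum_j 1/r_j)^{-1}$, where the $r_j$ are the continued fractions of the components of $L\setminus\{s\}$, read away from $s$. In particular $|s^*|^2<1$ unless $s$ is internal and has norm $2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $y\cdot s=|s|^2c_s-c_{s_-}-c_{s_+}$, where $s_\pm$ are the neighbours of $s$ and a missing neighbour contributes $0$. Since $|s|^2\ge2$, this gives (1).

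By (1) applied to $-s^*$, no coefficient of $s^*$ is negative. None is zero, since a vertex with coefficient zero next to one with positive coefficient would have negative product with $s^*$. By (1) again, the largest coefficient occurs only at $s$. This proves (2).

By Cramer's rule, $|s^*|^2$ is the Gram determinant of $L\setminus\{s\}$ divided by that of $L$. Expanding the latter along $s$ gives (3).
\end{proof}

For a coordinate $e$ put $t(e)=\sum_{s\in S}(e\cdot s)^2\ge1$. Then
\begin{equation}\label{count}
I(S)=\sum_e\bigl(t(e)-3\bigr).
\end{equation}
We call $e$ \emph{light} if $t(e)\le2$. If $t(e)=2$, then $e$ has product $\pm1$ with two vertices and hits no others, and we call it a \emph{bridge} between those two. The witnesses restrict the light coordinates as follows.

\begin{lem}\label{light}
Let $S$ be a rooted subset.
\begin{enumerate}
\item If $t(e)=1$, then the vertex hit by $e$ is a $2$-node.
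\item If $e$ is a bridge between two vertices of one chain, then the root lies strictly between them, and $e$ is orthogonal to every witness for that chain.
\end{enumerate}
In particular, a light coordinate never hits two adjacent vertices.
\end{lem}

\begin{proof}
In both cases $e=\sum_{s\in L}c_ss$ for a single chain $L$. If $u$ is its root and $z$ a witness, then $c_u=-z\cdot e$ is an integer.

(1) We may assume $e=w^*$. Then $c_w=|e|^2=1$, and by Lemma~\ref{chain}(2) the other coefficients lie in $(0,1)$. So $w=u$, and Lemma~\ref{chain}(3) shows that $u$ is a $2$-node.

(2) We may assume $e=w^*\pm w'^*$, so that $1=|e|^2=c_w\pm c_{w'}$. If the sign is $+$, then all coefficients are positive and the largest is $c_w$ or $c_{w'}$. Hence $0<c_u<1$, which is impossible. So the sign is $-$, and $c_w>0>c_{w'}$ by Lemma~\ref{chain}(2). By Lemma~\ref{chain}(1) these are the largest and the smallest coefficient. Thus all coefficients lie in $(-1,1)$. It follows that $c_u=0$, that is, $z\cdot e=0$.

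Suppose that one of the two (possibly empty) sides of $u$ contains neither $w$ nor $w'$. Since $c_u=0$, the part of the sum $\sum c_ss$ on that side is orthogonal to every vertex on that side, so it vanishes. Let $s$ be the vertex nearest to $u$ with $c_s\ne0$. The neighbour of $s$ in the direction of $u$ has product $-c_s\notin\Z$ with $e$, a contradiction.
\end{proof}

Let $e$ be a bridge between $w$ and $w'$, with $|w|^2\ge3$. Delete $w'$ and replace $w$ by $\bar w=w-(w\cdot e)e$. The result $S'\subset e^\perp=\Z^{N-1}$ is Lisca's \emph{contraction} of $S$. Its graph is that of $S$ with $w'$ removed. We keep all the roots other than $w'$. A chain left without a root is rooted at the former neighbour of $w'$, which is one of its ends.

\begin{lem}\label{contraction}
The contraction $S'$ is a rooted subset.
\end{lem}

\begin{proof}
Let $P$ be a chain of $S'$. If $P$ has kept an old root, let $z$ be an old witness. Otherwise let $z=w'$. In either case $z$ has the required products with the vertices of $S$ that correspond to $P$. If $\bar w\notin P$, the projection of $z$ to $e^\perp$ is a witness for $P$.

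If $\bar w\in P$, it is enough to arrange that $z\cdot e=0$. When $w$ and $w'$ lie in different chains of $S$, we do so by adding to $z$ an integer multiple of $w'$. When they lie in the same chain, Lemma~\ref{light}(2) shows that the old root belongs to $P$ and that $z\cdot e=0$ already.
\end{proof}

\section{Subsets of defect zero}\label{zero}

The \emph{sum} of rooted subsets of $\Z^{N_1}$ and $\Z^{N_2}$ is their union in $\Z^{N_1}\oplus\Z^{N_2}$. The defect is additive under sums. Conversely, if the vertices of a rooted subset fall into two groups that use disjoint sets of coordinates, then it is such a sum, since witnesses can be projected.

A node is \emph{balanced} if the two chains on either side of it, read away from it, are complementary.

\begin{de}\label{model}
A \emph{model} is a rooted subset of one of the following types.
\begin{enumerate}
\item Two chains without nodes, which are complementary when read from suitable ends. There is one bridge between their first vertices and one between their last vertices.
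\item One chain, with a balanced $2$-node.
\item For some $n\ge2$, a chain with a balanced $(n+1)$-node, and a chain without a node consisting of $n-1$ vertices of norm $2$. There is one bridge between the node and the first vertex of the second chain, and one between the node and its last vertex.
\item Two chains, each with a balanced $3$-node. There are two bridges between the nodes.
\end{enumerate}
In addition, each chain with a node has one bridge between its two ends. There are no other bridges.
\end{de}

\begin{te}\label{technical}
Every rooted subset $S$ has $\delta(S)\ge0$. If $\delta(S)=0$, then $S$ is a sum of models.
\end{te}

In the proof we shall recover $S$ from a smaller subset $S'$ by one of two operations. The first is a $-2$-final expansion in the sense of \cite{Lisca1,Aceto}, and the second produces a minimal bad component in the sense of \cite{Lisca2}.
\begin{itemize}
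\item[(E)] Let $f$ be a bridge between an end $s$ and a vertex $s'$, with $f\cdot s=-1$. Take a new coordinate $e$, add the vertex $f+e$, and replace $s'$ by $s'-(s'\cdot f)e$. The nodes stay the same.
\item[(B)] Let $s$ be an isolated vertex. Take new coordinates $e,f$, and replace $s$ by the chain $(f+e,\ s-f,\ f-e)$, rooted at its middle vertex.
\end{itemize}

\begin{lem}\label{stable}
If a rooted subset is obtained from a sum of models by {\rm(E)} or {\rm(B)}, then it is a sum of models.
\end{lem}

\begin{proof}
Each operation affects only one model. Operation (E) puts a vertex of norm $2$ beyond $s$ and raises the norm of $s'$ by one. The bridge $f$ is replaced by the bridge $e$ between the new vertex and $s'$, and the other bridges are unchanged. If $s'$ is a node, the model has type~3, and (E) replaces $n$ by $n+1$. Otherwise $s$ and $s'$ are corresponding ends of two complementary chains, either those of a model of type~1 or the two sides of a node. The type is then preserved by (C1).

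Operation (B) turns $s$ into a balanced node of norm $|s|^2+1$. It adds just one bridge, namely $e$, between the ends of the new chain. An isolated vertex occurs only in type~1, where (C2) determines the other chain, and in type~3 with $n=2$. The results have types~3 and~4 respectively.
\end{proof}

\section{Conclusion of the proof}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{technical}]
We use induction on $N$. For $N=0$ the subset is the empty sum. Let $N>0$ and $\delta(S)\le0$. We must show that $\delta(S)=0$ and that $S$ is a sum of models. The inductive hypothesis gives:
\begin{quote}
$(*)$ If $S'$ is a smaller rooted subset with $\delta(S')\le\delta(S)$, then $\delta(S')=\delta(S)=0$ and $S'$ is a sum of models.
\end{quote}
Call a vertex \emph{thin} if it is internal, has norm $2$, and is not a root.

\medskip
\noindent\textbf{First case:} \emph{there is a bridge $e$ between two vertices $w,w'$ of norm $2$.}

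These vertices are orthogonal by Lemma~\ref{light}, so we may write $w=f+e$ and $w'=\pm(f-e)$. Every other vertex $x$ has $x\cdot w=x\cdot f=\pm x\cdot w'$. Thus $w$ and $w'$ have the same neighbours, and $f$ hits only $w$, $w'$ and these neighbours. If there are no neighbours, then $\{w,w'\}$ is a summand of $S$. It is a model of type~1 with defect $0$, and we apply $(*)$ to the rest of $S$.

Otherwise there is exactly one common neighbour $u$, since the graph has no cycles. It is a root by Lemma~\ref{light}(2). The chain is $(f+e,\ s-f,\ f-e)$, where $s\neq0$ is orthogonal to $e$, to $f$ and to all the other chains. If $|s|^2=1$, this chain is a summand and a model of type~2 with defect $0$, and again we apply $(*)$ to the rest.

If $|s|^2\ge2$, replace the chain by the single vertex $s$, obtaining $S'\subset\Z^{N-2}$. A witness for the chain is orthogonal to $e$ and $f$, so it is a witness for $s$. The other witnesses can be projected, so $S'$ is rooted. The chain and the vertex $s$ each contribute $|s|^2-2$ to the defect, so $(*)$ applies. Since $S$ arises from $S'$ by (B), Lemma~\ref{stable} finishes this case.

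\medskip
\noindent\textbf{Second case:} \emph{there is a bridge $e$ between $w$ and $w'$, where $|w|^2\ge3$, the vertex $w$ is not a $3$-node, and $w'$ is not thin.}

Let $S'$ be the contraction, which is rooted by Lemma~\ref{contraction}. Let $a$ be the norm of $w'$ and $d$ its number of neighbours. The contraction lowers $I$ by $a-2$ and raises $c$ by $d-1$. It creates no node, and it creates no $2$-node because $w$ is not a $3$-node. Hence
\[
\delta(S)-\delta(S')=a-1-d+\nu,
\]
where $\nu\ge0$ is the decrease in $n+n_2$. If $w'$ is a node, then either $a\ge3$ and $\nu\ge1$, or $a=2$ and $\nu\ge2$, so the difference is positive. If $w'$ is not a node, then $a-1-d\ge0$ because $w'$ is not thin. So $(*)$ applies, and the difference must be zero. We conclude that $S'$ is a sum of models with the same nodes as $S$, and that $(a,d)$ is $(2,1)$ or $(3,2)$.

Suppose that $d=2$. Removing $w'$ cuts its chain $L$ into two chains $P_1,P_2$ of $S'$, with ends $s_1,s_2$ next to $w'$. The projection $y$ of $w'$ to $e^\perp$ has $y\cdot s_1=y\cdot s_2=-1$, and is orthogonal to all other vertices of $S'$ except $\bar w$. In this paragraph, dual vectors refer to $S'$.
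\begin{itemize}
\item Suppose $P_1$ and $P_2$ lie in different models. One of these, say the one containing $P_1$, does not contain $\bar w$. The projection of $y$ to its coordinates is then $-s_1^*$. But $s_1^*$ is not integral, since $0<|s_1^*|^2<1$ by Lemma~\ref{chain}(3).
\item Suppose they lie in the same model, which is then $P_1\cup P_2$. Let $u\ne w'$ be the root of $L$ and $z$ a witness for $L$. If $w\in L$, then $z\cdot e=0$ by Lemma~\ref{light}(2). So, whether or not $w\in L$, the projection of $z$ to the coordinates of the model is $-u^*$. Hence $|u^*|^2\ge1$, and $u$ is a $2$-node of $S'$ by Lemma~\ref{chain}(3). But no model with two chains has a $2$-node.
\end{itemize}

Therefore $(a,d)=(2,1)$, and we may write $w'=f+e$. We have $w\cdot f=-w\cdot e=\pm1$, and $x\cdot f=x\cdot w'$ for all vertices $x\ne w,w'$. So in $S'$ the coordinate $f$ is a bridge between $\bar w$ and the former neighbour of $w'$, which is now an end. Thus $S$ arises from $S'$ by (E), and Lemma~\ref{stable} applies.

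\medskip
\noindent\textbf{Third case:} \emph{neither of the previous cases occurs.}

We derive a contradiction from \eqref{count}. Every bridge now hits a vertex $w$ of norm at least $3$, and some other vertex $w'$. If $w$ is not a $3$-node, then $w'$ is thin. If $w$ is a $3$-node, then $w'$ has norm $2$ or is a $3$-node, since otherwise the second case would occur with the roles exchanged. By Lemma~\ref{light}(1), every light coordinate is therefore of at least one of the following kinds:
\begin{itemize}
\item[(a)] it hits a $2$-node and nothing else;
\item[(b)] it is a bridge between a thin vertex and a vertex of norm at least $3$;
\item[(c)] it is a bridge between a $3$-node and a vertex that is a $3$-node or has norm $2$.
\end{itemize}

Let $e$ be of kind (b), a bridge between a thin vertex $x=e+f$ and a vertex $w$. Since $w$ is not adjacent to $x$, the coordinate $f$ hits exactly four vertices: $x$, its two neighbours, and $w$. So $t(f)\ge4$. We claim that $x$ is the only thin vertex that is hit by $f$ together with both its neighbours. Another such vertex $x'$ cannot be $w$, whose norm is too large. So $x'$ would be adjacent to $x$, and its second neighbour would be $w$. By Lemma~\ref{light}(2) it would then be a root, and hence not thin. This proves the claim.

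Thus $f$ determines $x$, and hence $e$. In \eqref{count}, each term $-1$ coming from a coordinate of kind (b) is therefore offset by its own term $t(f)-3\ge1$. If $A$ and $C$ are the numbers of coordinates of kinds (a) and (c), we obtain
\[
I(S)\ge-2A-C .
\]

A node shares a coordinate with each of its neighbours, and such a coordinate is not light. Hence $A\le n_2(S)$ and $C\le2n_3(S)$. Let $m$ be the number of chains that contain neither a $2$-node nor a $3$-node. Since $c(S)+n(S)+n_2(S)\ge3n_2(S)+2n_3(S)+m$, we have
\[
0\ge\delta(S)\ge n_2(S)+\bigl(2n_3(S)-C\bigr)+m .
\]
All three terms on the right must vanish. So every chain contains a $3$-node, every $3$-node is hit by two bridges of kind (c), and none of these bridges hits a second $3$-node.

Choose a node $u=e+e'+g$, where $e$ and $e'$ are these two bridges. The neighbours of $u$ are hit by $g$ and not by $e$. The other vertex $x$ hit by $e$ has norm $2$, and lies in a different chain by Lemma~\ref{light}(2). Since $x\cdot u=0$, it equals $\pm(e-g)$ or $\pm(e-e')$. The first vector is not orthogonal to the neighbours of $u$. The second is hit only by light coordinates, so it would be an isolated vertex, whereas every chain contains a node. This contradiction completes the induction.
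\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Identify the vertices of $\Gamma$ with their images in $\Z^N$. The vertices of $\Gt$ form a rooted subset $S$: we root each chain at the neighbour of $v$, and $v$ is a witness for every chain. Here $c(S)=f(\Gamma,v)+i(\Gamma,v)$ and $n(S)=i(\Gamma,v)$, and the sum in \eqref{hyp} equals $n_2(S)$. So \eqref{hyp} says that $\delta(S)\le0$. By Theorem~\ref{technical}, equality holds and $S$ is a sum of models.

The projection of $v$ to the coordinates of one model is $-\sum u^*$, summed over the roots of that model. It is an integral vector, and we compute its norm with Lemma~\ref{chain}(3). In type~2 the norm is $1/(2-1)=1$. In the other types it is a sum of two numbers in $(0,1)$, so again it equals $1$. In type~1 this equation says that the two chains are complementary when read from their roots.

Each model, with a vertex of weight $-1$ attached to its roots, is therefore a building block of the same type. Finally, $-\omega(v)=|v|^2$ is the number of models. Hence $\Gamma$ is the join of these blocks at $v$.
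\end{proof}

\begin{thebibliography}{99}

\bibitem{Aceto}
\textbf{P. Aceto}, \emph{Rational homology cobordisms of plumbed 3-manifolds}, arXiv:1502.03863. Published as \emph{Rational homology cobordisms of plumbed manifolds}, Algebr. Geom. Topol. 20 (2020), 1073--1126. Statement numbers refer to the preprint of February 2015.

\bibitem{Donald}
\textbf{A. Donald}, \emph{Embedding Seifert manifolds in $S^4$}, Trans. Amer. Math. Soc. 367 (2015), 559--595.

\bibitem{Don}
\textbf{S. K. Donaldson}, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem{IM}
\textbf{A. Issa, D. McCoy}, \emph{On Seifert fibered spaces bounding definite manifolds}, arXiv:1807.10310.

\bibitem{Lecuona}
\textbf{A. G. Lecuona}, \emph{Complementary legs and rational balls}, arXiv:1701.01980.

\bibitem{Lisca1}
\textbf{P. Lisca}, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. 11 (2007), 429--472.

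\bibitem{Lisca2}
\textbf{P. Lisca}, \emph{Sums of lens spaces bounding rational balls}, Algebr. Geom. Topol. 7 (2007), 2141--2164.

\bibitem{Neumann}
\textbf{W. D. Neumann}, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem{NR}
\textbf{W. D. Neumann, F. Raymond}, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, Lecture Notes in Math. 664, Springer (1978), 163--196.

\bibitem{Riem}
\textbf{O. Riemenschneider}, \emph{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. 209 (1974), 211--248.

\end{thebibliography}

\end{document}
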